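\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{algorithm}[proposition]{Algorithm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\I}{{\mathbf 1}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\BV}{Var}
\DeclareMathOperator{\BC}{Cov}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\msg}{msg}
\numberwithin{equation}{section}

\begin{document}

\title{On the mixing rate at which rigidity\\ implies hyperuniformity}
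\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine how much mixing is needed for a number rigid stationary random
measure on $\R^d$ to be hyperuniform. Let $\psi(r)$ measure how well the mass near
the origin can be predicted from outside a cube of side $r$. We prove that rigidity
implies hyperuniformity if $\psi(r)=o(r^{-d/2})$. This condition is sharp in every
dimension. We construct an isotropic number rigid point process with
$\psi(r)\sim r^{-d/2}$ whose correlation functions are those of a Poisson process
up to any prescribed order, and whose truncated correlation functions of all orders
have finite range. Hence no decay of correlations makes hyperuniformity necessary
for rigidity. Moreover, after adding arbitrarily weak Poisson noise to any ergodic
point process, any finite number of its factorial moment measures can be realized
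by a maximally rigid process. These results answer questions of Ghosh and Lebowitz
and of Klatt and Last.
\end{abstract}

\section{Introduction}\label{sintro}

Consider a random measure $\Phi$ on $\R^d$, $d\ge1$; our terminology follows
\cite{LP17}. Suppose that $\Phi$ is {\em stationary} and that
$\BE[\Phi(B)^2]<\infty$ for bounded Borel sets $B$. Write $V_d$ for Lebesgue
measure and fix a convex body $W$ with $V_d(W)>0$. One calls $\Phi$
{\em hyperuniform} (with respect to $W$) if
\begin{align}\label{esigma}
\sigma^2:=\lim_{r\to\infty}\frac{\BV[\Phi(rW)]}{V_d(rW)}
\end{align}
equals $0$, and {\em hyperfluctuating} if it equals $\infty$; see \cite{TS03,T18}.
Let $\Phi_B$ be the restriction of $\Phi$ to $B$, and let $\cE_B$ be the completed
$\sigma$-field generated by the exterior $\Phi_{B^c}$. Then $\Phi$ is
{\em number rigid} if $\Phi(B)$ is $\cE_B$-measurable for all bounded Borel sets
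$B$, and {\em maximally rigid} if even $\Phi_B$ is.

The classical number rigid point processes, such as the Ginibre process and the
zeros of the Gaussian entire function \cite{GP17}, are hyperuniform. Ghosh and
Lebowitz \cite{GL17b} proved that for $d\le2$ hyperuniformity implies number
rigidity if the pair correlations decay fast enough. For $d\ge3$ this fails
\cite{PS14}. They asked whether hyperuniformity is necessary for rigidity, and
argued that a variance proportional to the volume should be incompatible with it;
see also \cite{GL17a}. For determinantal processes rigidity does force the kernel
to be a projection \cite{GK21}, and rigidity obtained from linear statistics can be
read off the structure factor \cite{LR24}.

In general the answer is negative. Klatt and Last \cite{KL22} showed that the
vertices of a Poisson hyperplane tessellation are maximally rigid and
hyperfluctuating. A maximally rigid process on the line that is not hyperuniform
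appears in \cite{LR20}, and Bj\"orklund \cite{B26} recently proved that a
Baire-generic ergodic point process is maximally rigid and not hyperuniform. These
examples rely on long-range dependence, so they leave open the case of rapidly
decaying correlations. Klatt and Last asked for general assumptions, as weak as
possible, under which rigidity does imply hyperuniformity.

In this paper we settle both points. Let $Q_r:=[-r/2,r/2)^d$ and
$\cE_r:=\cE_{Q_r}$, and define
\begin{align}\label{epsi}
\psi(r):=\sup_{A\subset Q_1}\big\|\BE[\Phi(A)\mid\cE_r]-\BE[\Phi(A)]\big\|_2,
\end{align}
where the supremum is over Borel sets. This non-increasing function is a spatial
version of a mixingale coefficient \cite{McL75}. Theorem \ref{tmain} shows that
\begin{align}\label{eimp}
\text{number rigidity and }\psi(r)=o(r^{-d/2})
\quad\Longrightarrow\quad\text{hyperuniformity}
\end{align}
with respect to every convex body, without any further assumption. The proof also
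yields a necessary and sufficient condition. For $d\le2$ and sufficiently fast
polynomial decay of $\psi$, rigidity and hyperuniformity turn out to be equivalent.

Theorem \ref{tsharp} shows that $o$ cannot be replaced by $O$ in \eqref{eimp}. It
provides a number rigid process with $\BV[\Phi(B)]=V_d(B)$ for all $B$ and
$r^{d/2}\psi(r)\to1$, the smallest limit that rigidity allows for this variance.
The process is isotropic and tail trivial, and its truncated correlation functions
of every order have finite range. As for the Ginibre process, the exterior
determines the number of points in $B$ and nothing more. Theorem \ref{tmax} shows
that even maximal rigidity is compatible with any finite number of the correlations
of an arbitrary ergodic process with added Poisson noise.

The examples hide check sums in a Poisson process at infinitely many scales.
Storing local information far away is an old idea in ergodic theory, where it
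produces bilaterally deterministic sequences \cite{OW75,BDS96}. On lattices,
determinism is also known to be compatible with independence up to a fixed order
\cite{Led78,Fl93}. What is new in our construction is the control of all orders at
once, in an isotropic continuum model, and the exact mixing rate.

\section{From rigidity to hyperuniformity}\label{spos}

Let $\Phi$ be as in the introduction. Throughout the paper $C$ denotes positive
constants which may change from line to line. With suprema taken over convex Borel
sets $A\subset Q_r$, put
\begin{align*}
v(r)&:=\sup_A\sqrt{\BV[\Phi(A)]},\\
e(r)&:=\big\|\Phi(Q_r)-\BE[\Phi(Q_r)\mid\cE_r]\big\|_2,\\
\kappa(r)&:=\sup_A\big\|\BE[\Phi(A)\mid\cE_{3r}]-\BE[\Phi(A)]\big\|_2.
\end{align*}
We call $\Phi$ {\em uniformly hyperuniform} if $v(r)=o(r^{d/2})$. This implies
hyperuniformity with respect to every convex body. The prediction error $e$
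vanishes if $\Phi$ is number rigid. The coefficient $\kappa$ vanishes for large $r$
if $\Phi$ has a finite range of dependence. Clearly $e\le v$ and $\kappa\le v$.
Cutting a cube into smaller cubes and using stationarity, we get
\begin{align}\label{ecut}
v(mr)\le m^dv(r),\qquad \kappa(m)\le m^d\psi(2m),\qquad m\in\N,\ r>0.
\end{align}
The next inequality bounds $v$ in terms of $e$ and $\kappa$.

\begin{proposition}\label{pineq}
There is a constant $C$, depending only on $d$, such that
\begin{align*}
v(2^n)\le C\,2^{n(d-1)/2}\Big(v(1)+\sum_{j=0}^n2^{-j(d-1)/2}
\big(\kappa(2^j)+e(3\cdot2^j)\big)\Big),\quad n\ge0.
\end{align*}
\end{proposition}
\begin{proof}
Let $K\subset Q_{2^n}$ be a convex Borel set. We subdivide $Q_{2^n}$ dyadically and
say that a cube of side $2^j$ has level $j$. For such a cube $P$ let $P^*$ be the
concentric cube of side $3\cdot2^j$, and set
\[
I(P):=\BC[\Phi(K\cap P),\Phi(K\cap P^*)].
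\]
Then $I(Q_{2^n})=\BV[\Phi(K)]$. Each of the $2^d$ children $P_1$ of $P$ satisfies
$P_1^*\subset P^*$, and
\begin{align}\label{esplit}
I(P)=\sum_{P_1}\Big(I(P_1)
+\BC\big[\Phi(K\cap P_1),\Phi(K\cap P^*)-\Phi(K\cap P_1^*)\big]\Big).
\end{align}
The difference in the last covariance is $\cE_{P_1^*}$-measurable. If $P_1$ has
level $j$, then by \eqref{ecut} this difference has standard deviation at most
$Cv(2^j)$. Hence the covariance is at most $C\kappa(2^j)v(2^j)$ in absolute value.

Starting from $Q_{2^n}$, we apply \eqref{esplit} recursively to every cube $P$ of
positive level for which $P^*$ meets both $K$ and $K^c$. If such a cube has level
$j$, it lies within distance $C2^j$ of $\partial K$. By convexity this
neighbourhood of $\partial K$ has volume at most $C2^j2^{n(d-1)}$. Therefore at
most $C2^{(n-j)(d-1)}$ cubes of level $j$ occur in the recursion.

Consider a cube $P$ of level $j$ at which the recursion stops. If $j=0$, then
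$|I(P)|\le Cv(1)^2$. If $P^*\cap K=\emptyset$, then $I(P)=0$. Otherwise
$P^*\subset K$, and with $Y:=\BE[\Phi(P^*)\mid\cE_{P^*}]$ we have
\begin{align*}
|I(P)|&\le|\BC[\Phi(P),Y]|+|\BC[\Phi(P),\Phi(P^*)-Y]|\\
&\le\kappa(2^j)v(3\cdot2^j)+v(2^j)e(3\cdot2^j).
\end{align*}
Put $x_j:=2^{-j(d-1)/2}v(2^j)$ and
$b_j:=2^{-j(d-1)/2}(\kappa(2^j)+e(3\cdot2^j))$. Adding all contributions and taking
the supremum over $K$ gives
\[
x_n^2\le C\Big(x_0^2+\sum_{j=0}^nb_jx_j\Big),\quad n\ge0.
\]
The finite number $\bar x_n:=\max_{j\le n}x_j$ thus satisfies
$\bar x_n^2\le C\bar x_n(x_0+b_0+\dots+b_n)$. This proves the assertion.
\end{proof}

\begin{theorem}\label{tmain}
Let $\Phi$ be a stationary, locally square integrable random measure on $\R^d$.
\begin{enumerate}
\item[\rm(i)] $\Phi$ is uniformly hyperuniform if and only if $e(r)=o(r^{d/2})$ and
$\kappa(r)=o(r^{d/2})$.
\item[\rm(ii)] If $\psi(r)=o(r^{-d/2})$, then $\Phi$ is uniformly hyperuniform if
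and only if $e(r)=o(r^{d/2})$. In particular, number rigidity then implies
hyperuniformity with respect to every convex body.
\item[\rm(iii)] If $\Phi$ is number rigid and $\psi(r)=O(r^{-(d+1)/2-\varepsilon})$
for some $\varepsilon>0$, then $v(r)^2=O(r^{d-1})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Necessity in (i) and (ii) follows from $e,\kappa\le v$. For sufficiency, use the
notation of the last proof. In both cases $b_j=o(2^{j/2})$, where for (ii) we apply
\eqref{ecut}. Proposition \ref{pineq} gives $v(2^n)=o(2^{nd/2})$, and $v$ is
monotone. In (iii) we have $b_j=O(2^{-j\varepsilon})$, which is summable.
\end{proof}

For summable covariances there is a bound with an explicit constant. Write
$\beta(x):=\BC[\Phi(Q_1),\Phi(Q_1+x)]$ for $x\in\Z^d$. If $\beta$ is absolutely
summable, then the limit \eqref{esigma} for $W=Q_1$ is $\sigma^2=\sum_x\beta(x)$.

\begin{proposition}\label{pconst}
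If $\Phi$ is number rigid and $\beta$ is absolutely summable, then
\begin{align}\label{econst}
\sigma^2\le\liminf_{r\to\infty}r^d\psi(r)^2.
\end{align}
\end{proposition}
\begin{proof}
Since $\Phi(Q_r)$ is $\cE_r$-measurable,
\[
\BC[\Phi(Q_1),\Phi(Q_r)]^2\le\psi(r)^2\BV[\Phi(Q_r)].
\]
Along odd integers $r$ the left side tends to $\sigma^4$, while
$r^{-d}\BV[\Phi(Q_r)]\to\sigma^2$. Monotonicity of $\psi$ takes care of the other
values of $r$.
\end{proof}

The hypothesis on $\psi$ follows from standard conditions. Let $\alpha(r)$ be the
supremum of $|\BP(A\cap A')-\BP(A)\BP(A')|$ over $A\in\sigma(\Phi_{Q_1})$ and
$A'\in\cE_r$. Positive and negative association are defined as in \cite{PDL19}.

\begin{corollary}\label{cmix}
A number rigid $\Phi$ is uniformly hyperuniform in each of the following cases.
\begin{enumerate}
\item[\rm(i)] For some $p>2$ we have $\BE[\Phi(Q_1)^p]<\infty$ and
$\alpha(r)=o(r^{-dp/(p-2)})$.
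\item[\rm(ii)] $\Phi$ is a positively or negatively associated simple point
process, $\Phi(Q_1)$ has all moments, and the truncated pair correlation function
is $O(\|x\|^{-2d-\varepsilon})$ for some $\varepsilon>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Davydov's covariance inequality \cite{Dav68} gives
$\psi(r)\le8\alpha(r)^{1/2-1/p}\|\Phi(Q_1)\|_p$, which proves (i). In case (ii),
let $D(t)$ be the supremum of the modulus of the truncated pair correlation
function at distance $t$. By \cite[Section 2.3]{PDL19},
$\alpha(r)\le C\int_{(r-1)/2}^\infty t^{d-1}D(t)\,dt=O(r^{-d-\varepsilon})$. So (i)
applies for large $p$.
\end{proof}

\begin{corollary}\label{ceq}
Let $d\le2$ and $\int_1^\infty r^{2d-1}\psi(r)\,dr<\infty$. Then $\Phi$ is number
rigid if and only if it is hyperuniform with respect to $Q_1$.
\end{corollary}
\begin{proof}
One direction is Theorem \ref{tmain}. The other is the argument of
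\cite{GP17,GL17b}, which we recall. As $|\beta(x)|\le v(1)\psi(\|x\|_\infty)$ for
$x\ne0$, we have $\sum_x\|x\|^d|\beta(x)|<\infty$. Hyperuniformity means
$\sum_x\beta(x)=0$. For finitely supported $f\colon\Z^d\to\R$ it follows that
\[
\BV\Big[\sum_xf(x)\Phi(Q_1+x)\Big]=-\frac12\sum_y\beta(y)\Delta_f(y),
\]
where $\Delta_f(y):=\sum_x(f(x+y)-f(x))^2$. There are finitely supported $f_n$,
equal to $1$ on a given box, with $\Delta_{f_n}(y)\le C\|y\|^d$ and
$\Delta_{f_n}(y)\to0$ for each $y$. (Take linear cut-offs if $d=1$ and logarithmic
ones if $d=2$.) By dominated convergence the variances tend to $0$. So the mass of
the box is an $L^2$-limit of functions of its exterior.
\end{proof}

\section{Dimers}\label{sdimer}

Our examples are obtained by slightly moving some points of a Poisson process. To
do so we need independent uniform random variables that can be read from the
configuration and altered locally, in a way that commutes with isometries. A
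related device is used in \cite{HLS11}.

We identify simple point processes with random sets and write $B(x,r)$ for open
balls. Let $\Psi$ be a stationary ergodic simple point process, possibly empty. Let
$\eta$ be an independent stationary Poisson process of intensity $\gamma>0$, and
put $\mu:=\Psi\cup\eta$. Fix $\delta\in(0,1/10]$ so small that
$\BP(\Psi\cap B(0,5\delta)=\emptyset)>0$.

In a locally finite set, two points at distance less than $2\delta$ form a
{\em close pair}. A point that belongs to no close pair is a {\em single}. A close
pair is a {\em dimer} if its midpoint has distance greater than $4\delta$ from all
singles and from the midpoints of all other close pairs. For instance, a close pair
with midpoint $z$ is a dimer if $B(z,5\delta)$ contains no other point. Whether $z$
is the midpoint of a dimer depends only on the points in $B(z,6\delta)$. A dimer
has the form
\begin{align}\label{edimer}
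\{z+\delta u^{1/d}w,\ z-\delta u^{1/d}w\},\qquad \|w\|=1,\ u\in(0,1).
\end{align}
We call $\{w,-w\}$ its {\em axis} and $u$ its {\em mark}, and we refer to the dimer
by its midpoint $z$. The {\em anchor} of a point $x$ is the midpoint of the dimer
containing $x$ if there is one, and $x$ itself otherwise. It is determined by the
points in $B(x,7\delta)$.

All points outside a dimer $z$ have distance greater than $3\delta$ from $z$, and
different dimers have midpoints more than $4\delta$ apart. Hence replacing the
marks of any collection of dimers by other values in $(0,1)$ neither creates nor
destroys a close pair. It moves no midpoint and no single. So it preserves the
dimers, their axes and all anchors.

A dimer of $\mu$ is {\em free} if both its points belong to $\eta$. Let $D$ be the
set of midpoints of the free dimers. The {\em skeleton} $\cS$ consists of $\Psi$,
the points of $\eta$ that are in no free dimer, and the midpoints and axes of the
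free dimers. Together with the marks $(u_z)_{z\in D}$ it determines $\mu$.

\begin{proposition}\label{pmarks}
The point process $D$ is almost surely infinite and has absolutely continuous
factorial moment measures. Given $\cS$, the marks $u_z$, $z\in D$, are independent
and uniform on $(0,1)$.
\end{proposition}
\begin{proof}
For measurable $F,g_1,\dots,g_p\ge0$ consider
\[
\BE\Big[\sideset{}{^{\ne}}\sum_{z_1,\dots,z_p\in D}
F(\cS,z_1,\dots,z_p)\prod_{i=1}^pg_i(u_{z_i})\Big].
\]
By the multivariate Mecke formula \cite[Chapter 4]{LP17}, this is an integral over
$p$ pairs of points added to $\eta$. In the coordinates \eqref{edimer}, Lebesgue
measure on close pairs is a multiple of $dz\,dw\,du$, where $dw$ is the uniform
distribution on the sphere. As we have just seen, neither the event that the added
pairs are dimers nor the resulting skeleton depends on their marks. So the
expectation equals $\prod_i\int_0^1g_i(u)\,du$ times its value for
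$g_1=\dots=g_p=1$. This identifies the conditional law of the marks. The same
formula gives absolute continuity and, by the choice of $\delta$, shows that $D$
has positive intensity. Finally, $(\Psi,\eta)$ is ergodic because $\eta$ is mixing.
Hence $D$ is almost surely infinite.
\end{proof}

\section{An encoding algorithm}\label salg{}
\label{salg}

Fix an integer $k\ge2$. For each {\em level} $n\in\N$ we shall choose a length
$L_n$, an integer $M_n\ge2$ and an element $t_n$ of $\Z_{M_n}:=\Z/M_n\Z$.

Let $\Xi_n$ be a stationary Poisson process of intensity $L_n^{-d}$, where
$\Psi,\eta,\Xi_1,\Xi_2,\dots$ are independent. Put $\Xi:=(\Xi_n)_{n\ge1}$ and
$\cH:=\sigma(\cS,\Xi)$. A point $c\in\Xi_n$ is a {\em centre} of level $n$ if
$\Xi_n$ has no other point within distance $4L_n$. Its {\em shell} is
\[
S(c):=\{x\in\R^d:L_n\le\|x-c\|\le(1+2^{-n})L_n\}.
\]
The set $J=D\cap S(c)$ is called a {\em carrier} of level $n$ if
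\begin{align}\label{ecarrier}
|J|>k+n\quad\text{and}\quad B(c,L_n)\subset\conv J.
\end{align}
Carriers of the same level are disjoint and have diameter between $2L_n$ and
$3L_n$. We take $L_n\ge2^{10n}(k+d)$ so large that
\begin{align}\label{eL}
\BP\big(\text{some centre of level $n$ in $B(0,L_n/2)$ has no carrier}\big)
\le2^{-n}.
\end{align}
This is possible for the following reason. The set $\{1\le\|x\|\le1+2^{-n}\}$
contains finitely many balls such that any choice of one point from each has
$B(0,1)$ in its convex hull. Dilate these balls by $L_n$. Since $D$ is stationary
and infinite, each of them contains more than $k+n$ points of $D$ with probability
tending to $1$ as $L_n\to\infty$. Moreover $\Xi_n$ is independent of $D$, and its
expected number of points in $B(0,L_n/2)$ does not depend on $L_n$.

We expand the mark of each dimer, free or not, as
\[
u=\sum_{n\ge1}\frac{u(n)}{M_1^2\cdots M_n^2},\qquad u(n)\in\{0,\dots,M_n^2-1\},
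\]
preferring terminating expansions. We identify the $n$-th {\em digit} $u(n)$ with
an element of $\Z_{M_n}^2$, whose two components are the {\em check digit} and the
{\em message digit}. By Proposition \ref{pmarks} the digits of the free dimers are
independent and uniform given $\cH$.

Each carrier $J$ of level $n$ will store a message $\msg(J)$, a non-negative
integer. There are two versions.
\begin{itemize}
\item The {\em counting message} is the number of points of $\mu$ whose anchor lies
in $\conv J$.
\item For the {\em full message}, list $J=\{z_1,\dots,z_j\}$ by increasing distance
from its barycentre. Ties almost surely do not occur, by Proposition \ref{pmarks}
and $j\ge3$. Let $Y_n$ be the multiset built from $\cS$ by giving each free dimer
the mark formed by its first $n-1$ digits, as they stand after stage $n-1$ of the
algorithm below. The message is the multiset of integer vectors
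\begin{align}\label{efull}
\big(\lfloor n\|y-z_1\|\rfloor,\dots,\lfloor n\|y-z_j\|\rfloor\big),
\qquad y\in Y_n\cap\conv J,
\end{align}
turned into an integer by a fixed injection.
\end{itemize}
For carriers in $B(0,2L_n)$, a bound on $\mu(B(0,5L_n))$ leaves only finitely many
possible messages. Also, the number of dimers in $B(0,2L_n)$ is at most a constant
$N_n$, since their midpoints are $4\delta$-separated. We choose
$M_n\ge2^{N_n+n}$ so large that
\begin{align}\label{eM}
\BP\big(\msg(J)\ge M_n\text{ for some carrier $J\subset B(0,2L_n)$ of level $n$}
\big)\le2^{-n}.
\end{align}
The {\em check sum} of a finite set of dimers is the sum of their $n$-th check
digits. Averaging over the $M_n$ possible values, we find $t_n$ such that
\begin{align}\label{et}
\BP\big(\text{a non-empty set of non-free dimers in $B(0,2L_n)$ has check sum $t_n$}
\big)\le2^{-n}.
\end{align}

\begin{algorithm}\label{alg}\rm
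At stage $n=1,2,\dots$ do the following for every carrier $J$ of level $n$.
\begin{enumerate}
\item[(i)] Select as {\em pivot} the element of $J$ nearest to its centre.
\item[(ii)] Overwrite the $n$-th digit of the pivot so that
\begin{align}\label{esum}
\sum_{z\in J}u_z(n)=(t_n,\msg(J))\quad\text{in }\Z_{M_n}^2.
\end{align}
\end{enumerate}
Let $\Phi^{(n)}$ be the configuration with skeleton $\cS$ and the digits present
after stage $n$. Let $\Phi$ be the configuration with the final digits.
\end{algorithm}

Consider a family of independent uniform elements of a finite abelian group.
Overwriting one of them to reach a given sum yields the uniform law on the
solutions, whichever element is overwritten. The message at level $n$ depends only
on $\cH$ and on digits of lower levels. So, given $\cH$ and the final digits of
lower levels, the final $n$-th digits are independent and uniform subject to the
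equations \eqref{esum}. This has two consequences.
\begin{enumerate}
\item[(A)] The law of $\Phi$ is unchanged if step (i) is replaced by any other
$\cH$-measurable choice of pivots.
\item[(B)] Let $I\subset D$ be $\cH$-measurable and contain no carrier of level
$n$. Given $\cH$ and the final digits of lower levels, the final $n$-th digits on
$I$ are independent and uniform.
\end{enumerate}
By (B) each final mark is uniform. Almost surely it therefore lies in $(0,1)$ and
has a unique expansion. Thus $\Phi$ is a simple point process with the same dimers
and anchors as $\mu$, and the final digits can be read from it. The construction
commutes with isometries, and $(\eta,\Xi)$ is mixing. Hence $\Phi$ is stationary
and ergodic. It is mixing if $\Psi$ is mixing, and isotropic if $\Psi$ is
isotropic.

\begin{proposition}\label{pcorr}
For either message, $\Phi$ and $\mu$ have the same factorial moment measures up to
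order $k$. If $\Psi=\emptyset$, then moreover the following holds.
\begin{enumerate}
\item[\rm(i)] The restriction of $\Phi$ to any Borel set of diameter at most $k$ is
a Poisson process.
\item[\rm(ii)] For each $p\in\N$ the $p$-th correlation function of $\Phi$ exists
and is bounded. There is $R_p<\infty$ such that the $p$-th truncated correlation
function vanishes whenever $\diam\{x_1,\dots,x_p\}>R_p$.
\end{enumerate}
\end{proposition}
\begin{proof}
Label the two points of a free dimer by $(z,w)$ and $(z,-w)$, and label every other
point by itself. The set of labels is $\cH$-measurable. In a sum
$\sum^{\ne}f(x_1,\dots,x_p)$ over distinct labels, each term depends only on $\cH$
and on the marks of a set $I\subset D$ with $|I|\le p$.

If $p\le k$, then $I$ contains no carrier. By (B) its marks are independent and
uniform given $\cH$, as they are in $\mu$. This proves the first assertion. The
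same argument gives (i), because the dimers within distance $\delta$ of the given
set form a set of diameter less than $2L_n$ for every $n$.

For general $p$, the set $I$ contains no carrier of level $n>p$. So the conditional
law of its marks is the same in $\Phi$ as in $\Phi^{(p)}$, and it has a density
bounded by $(M_1\cdots M_p)^{2p}$. Therefore $\Phi$ and $\Phi^{(p)}$ have the same
factorial moment measures up to order $p$, and these are bounded by a multiple of
those of $\mu=\eta$. Now $\Phi^{(p)}$ is obtained from $\eta,\Xi_1,\dots,\Xi_p$ by
a rule of bounded range. Hence, for some $R$, its restrictions to sets at distance
greater than $R$ are independent. Its $p$-th truncated correlation function then
vanishes whenever the arguments split into two groups at distance greater than $R$.
Take $R_p:=pR$.
\end{proof}

We next show that the messages can be recovered from the exterior of a cube $Q_a$.
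At level $n$ we look at the dimers of $\Phi$ with midpoints in
$B(0,2L_n)\setminus Q_{a+2}$. These dimers and their digits are determined by
$\Phi_{Q_a^c}$. A non-empty set of them is {\em recognized} if it has check sum
$t_n$ while none of its non-empty proper subsets does.

\begin{proposition}\label{pdec}
Let $a>0$. Almost surely the following holds.
\begin{enumerate}
\item[\rm(i)] For all large $n$, the recognized sets of level $n$ are exactly the
carriers of level $n$ contained in $B(0,2L_n)\setminus Q_{a+2}$. For each of them,
the sum of the message digits, read in $\{0,\dots,M_n-1\}$, equals $\msg(J)$.
\item[\rm(ii)] For infinitely many $n$ there is a recognized set $J$ with
$B(0,L_n/2)\subset\conv J$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider a set of dimers in $B(0,2L_n)$ that contains a free dimer but no carrier
of level $n$. By (B), its check sum is uniform given $\cH$. There are at most
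$2^{N_n}$ such sets, and $2^{N_n}/M_n\le2^{-n}$. Combine this with \eqref{et} and
the Borel--Cantelli lemma. Almost surely, for all large $n$, every non-empty set of
dimers in $B(0,2L_n)$ with check sum $t_n$ contains a carrier of level $n$. These
carriers are disjoint and have check sum $t_n$, so they are exactly the minimal
sets. Together with \eqref{eM} this proves (i).

The events that $B(0,L_n/2)$ contains a centre of level $n$ are independent. By
scaling they all have the same positive probability, so infinitely many of them
occur. By \eqref{eL}, for large $n$ such a centre has a carrier. This carrier lies
in $B(0,2L_n)\setminus B(0,L_n/2)$, and its convex hull contains $B(0,L_n/2)$. Now
(ii) follows from (i).
\end{proof}

\section{Rigidity with Poisson fluctuations}\label{ssharp}

We now show that Theorem \ref{tmain}(ii) is sharp and that equality can hold in
\eqref{econst}. Let $\varrho_a(r)$ denote the maximal correlation between square
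integrable functions of $\Phi_{Q_a}$ and square integrable $\cE_r$-measurable
random variables.

\begin{theorem}\label{tsharp}
Let $d\ge1$ and $k\ge2$. There is a stationary, isotropic and mixing simple point
process $\Phi$ on $\R^d$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Its correlation functions up to order $k$ are identically $1$. In
particular $\BV[\Phi(B)]=V_d(B)$ for all bounded Borel sets $B$. Its restriction to
any Borel set of diameter at most $k$ is a Poisson process.
\item[\rm(ii)] For every $p$, its $p$-th truncated correlation function is bounded
and vanishes when the diameter of the arguments exceeds some $R_p<\infty$.
\item[\rm(iii)] $\Phi$ is number rigid.
\item[\rm(iv)] Let $B$ be a bounded Borel set with $V_d(B)>0$. Almost surely, the
conditional law of $\Phi_B$ given $\cE_B$ is equivalent to the law of $\Phi(B)$
independent uniform points in $B$.
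\item[\rm(v)] We have $r^{d/2}\psi(r)\to1$ and $r^{d/2}\varrho_1(r)\to1$ as
$r\to\infty$. For each $a\ge1$ we have $\varrho_a(r)=O(r^{-d/2})$, and the tail
$\sigma$-field $\bigcap_r\cE_r$ is trivial.
\end{enumerate}
\end{theorem}
\begin{proof}
Run Algorithm \ref{alg} with $\Psi=\emptyset$, $\gamma=1$ and the counting message.
Properties (i) and (ii) follow from Proposition \ref{pcorr}.

\smallskip\noindent{\em Number rigidity.}
Let $B\subset Q_a$, and let $J$ be a carrier with $Q_{a+4}\subset\conv J$. All
points in $Q_{a+2}$ have their anchors in $\conv J$. Hence
\[
\Phi(Q_{a+2})=\msg(J)
-\big|\{x\in\Phi\setminus Q_{a+2}:\text{the anchor of $x$ is in }\conv J\}\big|.
\]
The last term is determined by $J$ and $\Phi_{Q_a^c}$. Evaluate the right side for
the recognized sets of Proposition \ref{pdec}(ii), using their message digits. This
gives a sequence computed from $\Phi_{Q_a^c}$ which almost surely is eventually
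equal to $\Phi(Q_{a+2})$. Subtracting $\Phi(Q_{a+2}\setminus B)$ proves (iii).

\smallskip\noindent{\em A locality property.}
For (iv) and (v) we need the following fact.
\begin{enumerate}
\item[(C)] Let $s>0$ and let $c$ be a centre with $S(c)\cap Q_{s+4}=\emptyset$.
Then $J=D\cap S(c)$, the original digits on $J$ and, if $J$ is a carrier, $\msg(J)$
are functions of $c$, its level, $\eta_{Q_s^c}$ and $\eta(Q_s)$.
\end{enumerate}
For $J$ and its digits this is clear. The connected set $Q_{s+4}$ avoids the shell,
so it lies either in $B(c,L_n)$ or outside the outer sphere of the shell. By
\eqref{ecarrier} it is contained in $\conv J$ or disjoint from it. Thus $\msg(J)$
counts either all points of $\eta$ in $Q_{s+2}$ or none of them. The anchors of the
remaining points are determined by $\eta_{Q_s^c}$. This proves (C).

\smallskip\noindent{\em The conditional law.}
Let $B\subset Q_a$, and let $A$ be the event that no shell of any level meets
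$Q_{a+4}$. The expected number of shells of level $n$ meeting this cube is at most
$C2^{-n}$, with $C$ depending on $a$. The levels are independent, and each of them
avoids the cube with positive probability. Therefore $\BP(A)>0$, and almost surely
only finitely many shells meet $Q_{a+4}$.

On $A$ we have $\Phi_{Q_a}=\eta_{Q_a}$, and by (C) the exterior $\Phi_{Q_a^c}$ is a
function of $\Xi$, $\eta_{Q_a^c}$ and $\eta(Q_a)$. So under $\BP(\cdot\mid A)$,
given $\Phi_{Q_a^c}$ and $\Phi(Q_a)$, the points in $Q_a$ are independent and
uniform. The same then holds with $B$ in place of $Q_a$. Equivalent laws have
almost surely equivalent conditional laws. In view of (iii), it is thus enough to
show that the law of $\Phi$ is absolutely continuous with respect to its law under
$\BP(\cdot\mid A)$.

Obtain $\Xi'$ from $\Xi$ by deleting the finitely many centres whose shells meet
$Q_{a+4}$. These points are isolated, so the deletion does not change which of the
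other points are centres. Hence $\Xi'$ satisfies the condition defining $A$. By the
Mecke formula, deleting a finite random set of points from a Poisson process gives
an absolutely continuous law. So the law of $\Xi'$ is absolutely continuous with
respect to that of $\Xi$ under $\BP(\cdot\mid A)$. Finally, fix $\cS$ and $\Xi$.
The law of the final digits is the one belonging to $(\cS,\Xi')$, conditioned on
finitely many further equations \eqref{esum}. These equations hold with positive
probability, since they involve disjoint sets of otherwise unconstrained digits.
This proves (iv).

\smallskip\noindent{\em The mixing rate.}
Fix $a\ge1$ and choose $\ell\ge0$ such that $2L_n>\diam Q_{a+2}$ for all $n>\ell$.
For $a=1$ take $\ell=0$. Let $r$ be large and put $s:=r-r^{3/4}$. Consider the
cubes of side $r^{1/4}$ which are centred at the points of
$r^{1/2}(\Z^d+(\frac12,\dots,\frac12))$ and lie in $Q_{r-1}$. Let $T$ be their
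union and set $\Lambda:=Q_s\setminus T$. Then $V_d(\Lambda)\sim r^d$, and any fixed
cube is contained in $\Lambda$ for large $r$.

By (A) we may choose the pivots in a way that depends on $r$. At levels $n\le\ell$
we keep the original rule. At levels $n>\ell$ we take the lexicographically
smallest element of $J\cap T$ if there is one, and otherwise that of
$J\setminus Q_{a+2}$, which is non-empty by the choice of $\ell$. Then no pivot of
level $n>\ell$ lies in $Q_{a+2}$. Hence $\Phi_{Q_a}$ is a function of the
restrictions of $\eta,\Xi_1,\dots,\Xi_\ell$ to a cube $Q_b$, where $b$ does not
depend on $r$. For $a=1$ we have $\Phi_{Q_1}=\eta_{Q_1}$ and take $b=1$.

Let $\cG$ be the $\sigma$-field generated by
\[
\eta_{\Lambda^c},\qquad\eta(\Lambda),\qquad
\Xi_n\setminus Q_b\ \ (n\le\ell),\qquad\Xi_n\ \ (n>\ell).
\]
Let $\Gamma$ be the event that each cube of $T$ contains a ball $B(z,5\delta)$ in
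which $\eta$ consists of just one close pair, with midpoint $z$. On $\Gamma$ each
of these cubes contains a point of $D$. The event $\Gamma$ depends only on
$\eta_T$, so it belongs to $\cG$. Splitting the cubes into subcubes of side $2$, we
see that $\BP(\Gamma^c)\le r^{d}\exp(-r^{d/4}/C)$.

We claim that on $\Gamma$ the exterior $\Phi_{Q_r^c}$ coincides with a
$\cG$-measurable configuration. It is determined by $\eta_{Q_s^c}$ and by the new
digits of the pivots outside $Q_{r-1}$. So we need only consider centres $c$ whose
shell is not contained in $Q_{r-1}$. For large $r$ the set of these centres is
$\cG$-measurable. If $S(c)$ misses $Q_{s+4}$, then by (C) the pivot and its new
digit are $\cG$-measurable.

Suppose instead that $S(c)$ meets $Q_{s+4}$, and let $n$ be the level of $c$. Then
$3L_n\ge(r^{3/4}-5)/2$. Hence $n>\ell$, and the width of the shell satisfies
\[
2^{-n}L_n\ge L_n^{9/10}\ge r^{27/40}/C.
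\]
This is much larger than $r^{1/2}$. A point of $S(c)\cap Q_{s+4}$ therefore belongs
to a closed ball of radius $\sqrt d\,r^{1/2}$ contained in $S(c)$. That ball lies
in $Q_{r-1}$ and contains one of the cubes of $T$. On $\Gamma$, the pivot (if $c$
has a carrier) thus lies in $T\subset Q_{r-1}$ and does not affect $\Phi_{Q_r^c}$.
The claim follows.

Now let $X$ be a centred function of $\Phi_{Q_a}$ and let $Y$ be
$\cE_r$-measurable, with $\|X\|_2=\|Y\|_2=1$. By the claim, $Y\I_\Gamma$ is almost
surely equal to a $\cG$-measurable random variable. Also $X$ is independent of
$\Gamma$. Therefore
\begin{align}\label{eXY}
|\BE[XY]|\le|\BE[XY\I_\Gamma]|+|\BE[XY\I_{\Gamma^c}]|
\le\big\|\BE[X\mid\cG]\big\|_2+\BP(\Gamma^c)^{1/2}.
\end{align}
Write $\BE[X\mid\eta(Q_b)]=g(\eta(Q_b))$. The independence properties of Poisson
processes give $\BE[X\mid\cG]=\BE[g(\eta(Q_b))\mid\eta(\Lambda)]$. Choose
$q:=\lfloor V_d(\Lambda)/b^d\rfloor$ disjoint subsets $\Lambda_1,\dots,\Lambda_q$
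of $\Lambda$, each of volume $b^d$. By symmetry,
\[
\BE[X\mid\cG]=\BE\Big[\frac1q\sum_{i=1}^qg(\eta(\Lambda_i))\,\Big|\,
\eta(\Lambda)\Big].
\]
The summands are independent and centred with variance at most $1$, so the norm of
the right side is at most $q^{-1/2}$. From \eqref{eXY} we obtain
\[
\varrho_a(r)\le(1+o(1))(b/r)^{d/2}.
\]
In particular the tail $\sigma$-field is independent of every $\Phi_{Q_a}$, hence
trivial. By (i) we have $\psi(r)\le\varrho_1(r)$, and $b=1$ for $a=1$. The matching
lower bound $\liminf r^{d/2}\psi(r)\ge1$ is Proposition \ref{pconst} with
$\sigma^2=1$.
\end{proof}

\section{Maximal rigidity}\label{smax}

With the full message the algorithm yields the strongest form of rigidity, and it
does so for an arbitrary ergodic $\Psi$.

\begin{theorem}\label{tmax}
Let $\Psi$ be a stationary ergodic simple point process on $\R^d$, let $\eta$ be an
independent stationary Poisson process of arbitrary positive intensity, and let
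$k\ge2$. There is a maximally rigid, stationary and ergodic simple point process
$\Phi$ that has the same factorial moment measures up to order $k$ as
$\Psi\cup\eta$. It is mixing if $\Psi$ is mixing and isotropic if $\Psi$ is
isotropic. If $\Psi=\emptyset$ and $\eta$ has intensity $1$, then $\Phi$ also has
properties {\rm(i)} and {\rm(ii)} of Theorem \ref{tsharp}.
\end{theorem}
\begin{proof}
Run Algorithm \ref{alg} with the full message. By Section \ref{salg} only maximal
rigidity remains to be shown. Fix $a>0$. By Proposition \ref{pdec}, the exterior
$\Phi_{Q_a^c}$ provides, for infinitely many $n$, a set $J$ with
$B(0,L_n/2)\subset\conv J$ together with a message. For large $n$ the set is a
carrier and the message is $\msg(J)$. For each vector in \eqref{efull}, choose
measurably a point $y'\in\conv J$ that produces this vector.

Let $y\in Y_n$ be the point from which the vector arose. The affine function
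\[
h(z):=\|y-z\|^2-\|y'-z\|^2
\]
satisfies $|h|\le6L_n/n$ on $J$, because $\diam J\le3L_n$. The same bound then
holds on $\conv J$, which contains a ball of radius $L_n$. The gradient of $h$ has
norm $2\|y-y'\|$. Hence $2L_n\|y-y'\|\le6L_n/n$, that is, $\|y-y'\|\le3/n$.

The points of $Y_n$ correspond bijectively to those of $\Phi$. Corresponding marks
share their first $n-1$ digits, so corresponding points have distance at most
$\delta2^{-(n-1)/d}$. For continuous $f$ with compact support it follows that
$\sum_{y'}f(y')\to\int f\,d\Phi$ almost surely along our sequence of levels. Thus
$\int f\,d\Phi$ is $\cE_a$-measurable for all such $f$, and so is $\Phi$.
\end{proof}

If $\Psi$ is locally square integrable, the process of Theorem \ref{tmax} satisfies
\[
\BV[\Phi(B)]=\BV[\Psi(B)]+\gamma V_d(B),
\]
where $\gamma$ is the intensity of $\eta$. Hence every variance growth of at least
volume order that occurs for an ergodic simple point process also occurs for a
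maximally rigid one.

\section{Concluding remarks}

Whether rigidity forces hyperuniformity depends on the influence of the entire
exterior on a bounded region, and the threshold is $r^{-d/2}$. The exponent has a
simple meaning: it is the correlation between the numbers of Poisson points in
$Q_1$ and in $Q_r$. A rigid process with variance of volume order must reveal that
much to its exterior, and Theorem \ref{tsharp} shows that it need not reveal more.
The heuristic argument of \cite{GL17b} is therefore valid below this threshold and
fails at it.

The decay of correlation functions cannot detect the threshold in general, although
it is sufficient for associated processes by Corollary \ref{cmix}. The reason is
that the ranges $R_p$ in Theorem \ref{tsharp} are allowed to grow with $p$. Our
examples use interactions between ever larger groups of points, so they do not
decide whether rigidity implies hyperuniformity for Gibbs processes with pair
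interactions. We also do not know whether the Poisson component in Theorem
\ref{tmax} can be removed.

\end{document}
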